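\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dive}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Centrally symmetric nonlocal minimal cones]{Centrally symmetric nonlocal minimal cones\\ and a Bernstein-type theorem in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for small $\alpha$, no nontrivial minimizer of the $\alpha$-perimeter in $\R^5$ has a center of symmetry. In particular, there are no centrally symmetric singular $\alpha$-minimal cones up to dimension five, whereas such cones are known to exist in dimension seven.\\
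As a consequence, an entire $\alpha$-minimal graph over $\R^5$ is affine whenever its odd part grows at most linearly. The same holds over $\R^n$ if $n-5$ partial derivatives are bounded on one side.\\
The proof rests on a lower bound for the total nonlocal curvature of antipodally symmetric hypersurfaces of $\Sph^4$, which we combine with the isoperimetric inequality of the real projective space.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Let $\ell\ge1$ be an integer and $\alpha\in(0,1)$. For two disjoint measurable sets $A,B\subseteq\R^\ell$, write
$$
L_\alpha(A,B):=\int_A\int_B\frac{dx\,dy}{|x-y|^{\ell+\alpha}}.
$$
Following Caffarelli, Roquejoffre \& Savin~\cite{CRS10}, the \emph{$\alpha$-perimeter} of a set $F$ in an open set $\Omega$ is
$$
\Per_\alpha(F,\Omega):=L_\alpha(F\cap\Omega,\R^\ell\setminus F)+L_\alpha(F\setminus\Omega,\Omega\setminus F).
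$$
We call $F$ \emph{$\alpha$-minimal} if, for every bounded $\Omega$, it minimizes this quantity among the sets that agree with it outside $\Omega$. We call $F$ \emph{trivial} if $F$ or its complement is negligible, and \emph{centrally symmetric} if $F=-F$. A nontrivial cone other than a half-space is \emph{singular}. Finally, a smooth function $u:\R^n\to\R$ defines an \emph{entire $\alpha$-minimal graph} if its subgraph is $\alpha$-minimal in $\R^{n+1}$.

Both the regularity of $\alpha$-minimal sets and the rigidity of entire $\alpha$-minimal graphs are governed by the property
\begin{equation*}\tag{$P_{\alpha,\ell}$}\label{P}
\mbox{every nontrivial $\alpha$-minimal cone in $\R^\ell$ is a half-space.}
\end{equation*}
Figalli \& Valdinoci~\cite{FV17} deduced from it that entire $\alpha$-minimal graphs over $\R^\ell$ are affine. Cozzi, Farina \& Lombardini~\cite{CFL} extended this to graphs over $\R^n$ with $n-\ell$ partial derivatives bounded on one side, and pointed to the range of validity of~\eqref{P} as a fundamental open problem. To our knowledge, the literature contains the following results.
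\begin{itemize}[leftmargin=*]
\item Property~\eqref{P} holds for $\ell\le2$ and every $\alpha$~\cite{SV13}.
\item It holds for $\ell\le7$ and $\alpha$ close to $1$~\cite{CV13}. See~\cite{CCS20,DSTV} for stable cones.
\item It holds for $\ell=3$ and $\alpha$ close to $0$, by a theorem of Tsiamis~\cite{T26}.
\item It fails for $\ell\ge8$ and every $\alpha$, because the Simons cone is $\alpha$-minimal. This is due to del Pino \& Wei~\cite{dPW}, and to Novaga \& Paolini~\cite{NP} for $\alpha$ close to $1$.
\item It fails for $\ell=7$ and $\alpha$ close to $0$, since Palatucci~\cite{P26} proved that a Lawson cone $\{|y|<\lambda|z|\}\subseteq\R^3\times\R^4$ is then $\alpha$-minimal.
\end{itemize}

For small $\alpha$ the critical dimension is therefore not the classical one, and the dimensions between three and seven are the ones at stake. The evidence for flatness there comes from Lawson cones, which are unstable when $3\le\ell\le6$: see D\'avila, del Pino \& Wei~\cite{DdPW} for small $\alpha$ and Gui, Qian, Wei \& Zhao~\cite{GQWZ} for every $\alpha$. These are computations on explicit $O(k)\times O(\ell-k)$-invariant sets. For other cones, one lacks a usable substitute for Simons' inequality.

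Our main result reaches dimension five and retains, out of all the symmetries of the Simons and Lawson cones, only the map $x\mapsto-x$.

\begin{theorem}\label{mainthm}
There exists $\alpha_0\in(0,1)$ such that, if $\alpha\in(0,\alpha_0)$ and $\ell\le5$, then every centrally symmetric $\alpha$-minimal set in $\R^\ell$ is trivial.

In particular, there are no centrally symmetric singular $\alpha$-minimal cones in $\R^\ell$.
\end{theorem}

Nothing is assumed on the topology of the cone, and its singularity need not be isolated. Together with~\cite{P26}, Theorem~\ref{mainthm} shows that, for small $\alpha$, centrally symmetric singular cones first appear in dimension six or seven.

The theorem falls short of the full property $(P_{\alpha,5})$, since the symmetry is used in an essential way. It also leaves dimension six undecided, and we do not compute $\alpha_0$.

Through the splitting theorem of~\cite{CFL}, we obtain the following flatness result.

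\begin{theorem}\label{graphthm}
Let $n\ge1$ be an integer and $\alpha\in(0,\alpha_0)$. Let $u:\R^n\to\R$ define an entire $\alpha$-minimal graph and suppose that, for some constant $M>0$,
\begin{equation}\label{antip}
\min\{u(x),-u(-x)\}\le M(1+|x|)\quad\mbox{for every }x\in\R^n.
\end{equation}
If $n\ge6$, suppose also that $n-5$ partial derivatives of $u$ are bounded on one side.

Then, $u$ is affine.
\end{theorem}

Condition~\eqref{antip} holds if $u$ is even or, more generally, if its odd part grows at most linearly. No restriction is then placed on the growth of the even part. It also holds if the graph lies on one side of a cone, a case settled in every dimension by~\cite[Theorem~1.3]{CFL}.

Theorem~\ref{mainthm} follows from a geometric inequality in which no equation is involved. To state it we fix some notation, to be used throughout. We say that a set $E\subseteq\Sph^4$ of finite perimeter is \emph{admissible} if it is a smooth domain near each point of its reduced boundary $\Gamma$, and if
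\begin{equation}\label{growth}
\sup_{\omega\in\Sph^4,\ r>0}r^{-3}\,\Haus^3(\Gamma\cap B_r(\omega))<+\infty.
\end{equation}
Let $\nu$ be its outer unit normal in $\Sph^4$, regarded as a vector of $\R^5$. Recalling that $|\Sph^3|=2\pi^2$ and $|\Sph^4|=8\pi^2/3$, we set
$$
\mu:=\frac{\Haus^3|_\Gamma}{2\pi^2},\qquad \Theta:=\mu(\Gamma),\qquad v:=\frac{|E|}{|\Sph^4|},\qquad
\langle f\rangle:=\int_\Gamma\int_\Gamma f(\omega,\theta)\,d\mu(\theta)\,d\mu(\omega).
$$
To a pair of points $\omega,\theta\in\Gamma$ we associate their geodesic distance $d$ and the numbers
$$
t:=\cos d=\omega\cdot\theta,\qquad s:=\sin d,\qquad c:=\nu(\omega)\cdot\nu(\theta).
$$

\begin{theorem}\label{geomthm}
Let $E\subseteq\Sph^4$ be an admissible set with $E=-E$. Then,
\begin{equation}\label{geomineq}
\left\langle\frac{2-t}{(1-t)^2}\,(1-c)\right\rangle-\frac98\left\langle\frac1{1-t}\right\rangle
\ \ge\ \frac34\,\Theta^2+\frac{194}{15\pi}\,\Theta-32\,v(1-v).
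\end{equation}
\end{theorem}

When $E$ is the link of an $\alpha$-minimal cone, stability makes the left-hand side of~\eqref{geomineq} nonpositive, up to an error $o(1)\Theta^2$ as $\alpha\to0$. In the same limit $v$ tends to $1/2$. Viana's solution~\cite{V23} of the isoperimetric problem in projective spaces then gives $\Theta\ge1.53$, and this makes the right-hand side positive.

Several ingredients come from earlier work. Testing stability with functions that saturate the Hardy inequality goes back to Simons, and was done for nonlocal cones in~\cite{DdPW,CCS20}. The passage to the limit $\alpha\to0$ on the link of a general cone, with the phases occupying half of the sphere each, appears in~\cite{T26}. The two-point identities behind Theorem~\ref{geomthm} are of the kind used by Banchoff \& Pohl~\cite{BP71} and H\'elein~\cite{H94} for isoperimetric inequalities. Combining them through a pointwise inequality is in the spirit of the linear programming method of Kloeckner \& Kuperberg~\cite{KK19}. The new points are inequality~\eqref{geomineq} and the use of a sharp lower bound for the \emph{area} of the link in place of Simons' inequality.

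The paper is organized as follows. Section~\ref{prelsec} collects the consequences of minimality that we need. Theorem~\ref{geomthm} is proved in Section~\ref{geomsec}, Theorem~\ref{mainthm} in Section~\ref{mainsec}, and Theorem~\ref{graphthm} in Section~\ref{graphsec}.

\section{Some remarks on the links of nonlocal minimal cones}\label{prelsec}

\noindent
In this section $\alpha\in(0,1/2]$, the set $\C\subseteq\R^5$ is a nontrivial $\alpha$-minimal cone, and $E:=\C\cap\Sph^4$. No symmetry is assumed. We denote by $C$ absolute constants, and by $C_\alpha$ constants that may depend on $\alpha$.

We use three known facts. First, the reduced boundary $\partial^*\C$ is smooth and relatively open in $\partial\C$, and the rest of $\partial\C$ has Hausdorff dimension at most $2$. See~\cite{CRS10,SV13,FV17} and the summary in~\cite[Section~2]{CFL}. Hence, the compact set $Z:=(\partial\C\cap\Sph^4)\setminus\Gamma$ has dimension at most $1$.

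Second, by the perimeter estimate of~\cite{CSV19}, we have $\Haus^4(\partial^*\C\cap B_r(x))\le C_\alpha r^4$ for every ball. Thus, $E$ is admissible.

Third, every Lipschitz function $\varphi$ with compact support in $\partial^*\C$ satisfies
\begin{equation}\label{stab}
\iint\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{5+\alpha}}\,\varphi(x)^2\le\frac12\iint\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{5+\alpha}},
\end{equation}
where both variables range over $\partial^*\C$ with the measure $\Haus^4$. This is the second variation formula of~\cite[Theorem~6.1]{FFMMM} and~\cite{DdPW}. Smoothness is needed only near the support of $\varphi$. Indeed, replacing $\C$ by a smooth set away from that support changes the energy by a volume term with smooth density, and the normal derivative of this density is computed by the divergence theorem.

To transfer~\eqref{stab} to the link, for $\alpha\in[0,1/2]$ we set $\gamma:=(3-\alpha)/2$ and
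$$
K_\alpha(t):=3\int_\R\frac{\cosh(\gamma h)\,dh}{(2\cosh h-2t)^{\frac{5+\alpha}2}},\qquad
W_\alpha(t):=3\int_\R\frac{(\cosh(\gamma h)-1)\,dh}{(2\cosh h-2t)^{\frac{5+\alpha}2}}.
$$

\begin{lemma}\label{kerlem}
For $\alpha\in[0,1/2]$ and $t=\cos d\in[-1,1)$, we have
\begin{equation}\label{kerbounds}
C^{-1}d^{-4-\alpha}\le K_\alpha(t)\le Cd^{-4-\alpha},\qquad 0\le W_\alpha(t)\le Cd^{-2-\alpha},
\end{equation}
and
\begin{equation}\label{kerzero}
K_0(t)=\frac{2-t}{(1-t)^2},\qquad W_0(t)\le\frac9{8(1-t)}.
\end{equation}
Moreover, as $\alpha\to0$, we have $W_\alpha\to W_0$ locally uniformly in $[-1,1)$, and $K_\alpha\ge(1-o(1))K_0$ uniformly in $[-1,1)$.
\end{lemma}

\begin{proof}
For $|h|\le1$, the quantity $2\cosh h-2t$ is comparable to $h^2+d^2$. For $|h|\ge1$, both integrands are at most $Ce^{-|h|}$. This gives~\eqref{kerbounds} and the convergence of $W_\alpha$. Since $K_0\ge1/C$, it also gives, for every $R\ge1$,
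$$
K_\alpha\ge(2\cosh R+2)^{-\alpha/2}\,(1-Ce^{-R})\,K_0,
$$
which implies the last assertion.

For~\eqref{kerzero}, substitute $y=2\sinh(h/2)$. Then $dy=\cosh(h/2)\,dh$, while $2\cosh h-2t=y^2+2(1-t)$ and $\cosh(3h/2)=(1+y^2)\cosh(h/2)$. The formula for $K_0$ follows from
$$
3\int_\R\frac{dy}{(y^2+2(1-t))^{5/2}}=\frac1{(1-t)^2},\qquad
3\int_\R\frac{y^2\,dy}{(y^2+2(1-t))^{5/2}}=\frac1{1-t}.
$$
Comparing power series, we have $9(\cosh(h/2)-1)\le\cosh(3h/2)-1$. This is the same as
$$
\cosh(3h/2)-1\le\tfrac98\big(\cosh(3h/2)-\cosh(h/2)\big)=\tfrac98\,y^2\cosh(h/2),
$$
and the bound for $W_0$ follows.
\end{proof}

\begin{lemma}\label{stablem}
It holds that $\langle K_\alpha(t)(1-c)\rangle\le\langle W_\alpha(t)\rangle<+\infty$.
\end{lemma}

\begin{proof}
Finiteness follows from~\eqref{growth} and~\eqref{kerbounds}. Let $f:\Gamma\to[0,1]$ be Lipschitz with compact support in $\Gamma$, and let $\zeta\in C_c^\infty(\R)$ satisfy $\int\zeta^2=1$. We apply~\eqref{stab} to
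$$
\varphi(e^\sigma\omega):=e^{-\gamma\sigma}\zeta(\sigma)f(\omega).
$$
In the coordinates $x=e^\sigma\omega$ and $y=e^{\sigma+h}\theta$,
$$
\frac{d\Haus^4(x)\,d\Haus^4(y)}{|x-y|^{5+\alpha}}
=\frac{e^{\gamma(2\sigma+h)}}{(2\cosh h-2t)^{\frac{5+\alpha}2}}\,d\sigma\,dh\,d\Haus^3(\omega)\,d\Haus^3(\theta).
$$
Write $f=f(\omega)$, $\tilde f=f(\theta)$, and $A(h):=\int\zeta(\sigma)\zeta(\sigma+h)\,d\sigma$. Integrating in $\sigma$ and averaging over $\pm h$, the function $e^{\gamma(2\sigma+h)}\varphi(x)^2$ becomes $\cosh(\gamma h)f^2$. Similarly, $e^{\gamma(2\sigma+h)}|\varphi(x)-\varphi(y)|^2$ becomes
$$
\cosh(\gamma h)(f-\tilde f)^2+2(\cosh(\gamma h)-1)f\tilde f+2(1-A(h))f\tilde f.
$$
Now $2(1-A(h))\le h^2\|\zeta'\|_{L^2}^2\le C(\cosh(\gamma h)-1)\|\zeta'\|_{L^2}^2$, and $\|\zeta'\|_{L^2}$ can be taken arbitrarily small. Therefore,
\begin{equation}\label{stabf}
\langle K_\alpha(1-c)f^2\rangle\le\tfrac12\langle K_\alpha(f-\tilde f)^2\rangle+\langle W_\alpha\rangle.
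\end{equation}

It remains to let $f$ tend to $1$. Since $2-\alpha>1$, for every $\varepsilon>0$ we can cover $Z$ by finitely many balls $B_{r_i}(\omega_i)$ with $\sum_i r_i^{2-\alpha}<\varepsilon$. Let $\eta_i$ be a $(1/r_i)$-Lipschitz function with values in $[0,1]$, equal to $1$ in $B_{r_i}(\omega_i)$ and to $0$ outside $B_{2r_i}(\omega_i)$. Take $f:=1-\max_i\eta_i$. By~\eqref{growth} and~\eqref{kerbounds},
$$
\langle K_\alpha(f-\tilde f)^2\rangle\le\sum_i\langle K_\alpha(\eta_i-\tilde\eta_i)^2\rangle\le C_\alpha\sum_i r_i^3\,r_i^{-1-\alpha}\le C_\alpha\varepsilon.
$$
As $\varepsilon\to0$, we have $f\to1$ pointwise on $\Gamma$. We conclude by applying Fatou's lemma to~\eqref{stabf}.
\end{proof}

The next lemma is an elementary version, for minimizers, of the volume balance in~\cite[Theorem~3.5]{T26}.

\begin{lemma}\label{vollem}
It holds that $|2v-1|\le C\alpha$.
\end{lemma}

\begin{proof}
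Comparing $\C$ with $\C\setminus B_1$ gives $L_\alpha(\C\cap B_1,\R^5\setminus\C)\le L_\alpha(\C\cap B_1,\C\setminus B_1)$. Hence,
$$
\int_{\C\cap B_1}\int_{\R^5\setminus B_1}\frac{2\chi_\C(y)-1}{|x-y|^{5+\alpha}}\,dy\,dx\ge0.
$$
If $|x-y|$ is replaced by $|y|$, the inner integral equals $(2v-1)|\Sph^4|/\alpha$. As $\alpha\le1/2$, this replacement produces an error of at most $C(1-|x|)^{-1/2}$. Since $\C$ is a cone, the average of this radial function over $\C\cap B_1$ is an absolute constant. Thus $2v-1\ge-C\alpha$. The opposite bound follows by considering the complement of $\C$.
\end{proof}

\section{Proof of Theorem~\ref{geomthm}}\label{geomsec}

\noindent
Let $E=-E$ be admissible. For $\omega,\theta\in\Gamma$ with $\theta\ne\pm\omega$, define
$$
a:=\frac{\nu(\omega)\cdot\theta}s,\qquad b:=\frac{\nu(\theta)\cdot\omega}s,\qquad q:=ab,\qquad p:=c+tq.
$$
The projections of $\nu(\omega)$ and $\nu(\theta)$ onto the plane spanned by $\omega$ and $\theta$ are $a(\theta-t\omega)/s$ and $b(\omega-t\theta)/s$. They have lengths $|a|$ and $|b|$, and their scalar product is $-tq$. So $p$ is the scalar product of the components orthogonal to that plane, and
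\begin{equation}\label{pq}
|p|+|q|\le\sqrt{1-a^2}\sqrt{1-b^2}+|a||b|\le1.
\end{equation}

The proof uses two identities that are linear in $p$ and $q$. Both come from the divergence theorem in polar coordinates. Given $\omega\in\Gamma$, write a point of $\Sph^4\setminus\{\pm\omega\}$ as $\theta=t\omega+s\xi$, where $\xi$ belongs to the unit sphere $\Sph^3$ of $\omega^\perp$. Then $a=\nu(\omega)\cdot\xi$. Consider the vector fields
$$
N:=-s\omega+t\xi,\qquad P:=\nu(\omega)-a\xi.
$$
The first is the unit radial field, and the second is tangent to the spheres $\{d=\mbox{const}\}$. At points $\theta\in\Gamma$,
\begin{equation}\label{normals}
N\cdot\nu(\theta)=-b,\qquad P\cdot\nu(\theta)=p.
\end{equation}
Since $P=\nabla_{\Sph^3}a$ and $\Delta_{\Sph^3}a=-3a$, for every smooth function $g=g(d)$ we have
\begin{equation}\label{divs}
\dive(gP)=-\frac{3ag}s,\qquad\dive(gN)=\frac{\partial_d(s^3g)}{s^3},\qquad\dive(agN)=a\dive(gN).
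\end{equation}

\begin{lemma}\label{id1}
For every polynomial $Y$ and every $\omega\in\Gamma$,
$$
\int_\Gamma\left(\frac{3Y(s)}{s^3}\,q-\frac{tY'(s)}{s^2}\,p\right)d\mu(\theta)=\frac4\pi\,Y(0).
$$
\end{lemma}

\begin{proof}
As $\Gamma$ is smooth near $\pm\omega$, we have $q=O(s^2)$ there, and the integral converges absolutely. By~\eqref{normals}, the integrand is $X\cdot\nu(\theta)$, where
$$
X:=-\frac{3Y(s)}{s^3}\,aN-\frac{tY'(s)}{s^2}\,P.
$$
By~\eqref{divs}, $\dive X=0$. Let $E_\delta:=\{\xi\in\Sph^3:\omega\cos\delta+\xi\sin\delta\in E\}$. For almost every small $\delta$, the divergence theorem in $E\cap\{\delta<d<\pi-\delta\}$ gives
$$
\int_{\Gamma\cap\{\delta<d<\pi-\delta\}}X\cdot\nu\,d\Haus^3
=3Y(\sin\delta)\left(\int_{E_{\pi-\delta}}a\,d\xi-\int_{E_\delta}a\,d\xi\right).
$$
Since $E=-E$, we have $E_{\pi-\delta}=-E_\delta$. As $\delta\to0$, the set $E_\delta$ converges to the hemisphere $\{a<0\}$, over which the integral of $a$ is $-4\pi/3$. The right-hand side thus tends to $8\pi Y(0)$. Dividing by $2\pi^2$ gives the claim.
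\end{proof}

\begin{lemma}\label{id2}
It holds that
$$
\left\langle\frac{t(2+s^2)}{s^2}\,p\right\rangle=16\,v(1-v).
$$
\end{lemma}

\begin{proof}
The integral converges absolutely by~\eqref{growth}. Note that $t(2+s^2)=3t-t^3$. For fixed $\omega\in\Gamma$, apply the divergence theorem to $(3t-t^3)s^{-2}P$, which has no flux through the spheres centered at $\pm\omega$. This yields
$$
\int_\Gamma\frac{3t-t^3}{s^2}\,p\,d\Haus^3(\theta)=-3\int_E\frac{3t-t^3}{s^3}\,a\,d\theta.
$$
We integrate in $\omega\in\Gamma$ and exchange the integrals, as we may because $s^{-3}$ is integrable on $\Sph^4$. If $N_\theta$ is the unit radial field with pole $\theta$, then $a=-N_\theta\cdot\nu(\omega)$. Hence,
\begin{equation}\label{id2a}
4\pi^4\left\langle\frac{3t-t^3}{s^2}\,p\right\rangle
=3\int_E\left(\int_\Gamma\frac{3t-t^3}{s^3}\,N_\theta\cdot\nu\,d\Haus^3\right)d\theta.
\end{equation}
By~\eqref{divs}, the field $(3t-t^3)s^{-3}N_\theta$ has divergence $-3$ away from $\pm\theta$. Its outward flux through a small sphere around either pole tends to $4\pi^2$. For almost every $\theta\in E$, both $\theta$ and $-\theta$ are points of density one of $E$. The inner integral in~\eqref{id2a} is therefore equal to $8\pi^2-3|E|=8\pi^2(1-v)$. So the right-hand side of~\eqref{id2a} is $64\pi^4v(1-v)$.
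\end{proof}

We now add suitable multiples of these identities to the left-hand side of~\eqref{geomineq}.

\begin{proof}[Proof of Theorem~\ref{geomthm}]
Call $\mathcal F$ the left-hand side of~\eqref{geomineq}. Its second term is finite by~\eqref{growth}, and we may assume that the first is finite too. The change of variable $\theta\mapsto-\theta$ preserves $\mu$ and reverses the signs of $t$ and $c$. We have
$$
\frac{2-t}{(1-t)^2}=\frac{2+t(2+s^2)}{s^4},\qquad\frac1{1-t}=\frac{1+t}{s^2}.
$$
Discarding the terms that are odd under this change of variable, we find
\begin{equation}\label{FI}
\mathcal F-\frac34\,\Theta^2=\langle I\rangle,\qquad\mbox{where}\quad
I:=\frac{2-t(2+s^2)\,c}{s^4}-\frac9{8s^2}-\frac34.
\end{equation}
Choose
$$
Y(s):=-\frac{97}{30}+\frac{23}8\,s+\frac13\,s^3.
$$
We claim that, for all $\omega,\theta\in\Gamma$ with $\theta\ne\pm\omega$,
\begin{equation}\label{claim}
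I+\left(\frac{3Y(s)}{s^3}\,q-\frac{tY'(s)}{s^2}\,p\right)+2\,\frac{t(2+s^2)}{s^2}\,p\ \ge\ 0.
\end{equation}
Since $c=p-tq$, the left-hand side of~\eqref{claim} equals $s^{-4}(A_0-tA_1p+A_2q)$, with
$$
A_0:=2-\frac98s^2-\frac34s^4,\qquad A_1:=2-\frac18s^2-s^4,\qquad A_2:=2-\frac{97}{10}s+\frac{61}8s^2.
$$
By~\eqref{pq}, it suffices to check that $|tA_1|\le A_0$ and $|A_2|\le A_0$ for $s\in[0,1]$. Clearly $A_0\ge1/8$. Setting $y:=1-s\in[0,1]$ and expanding, we obtain
\begin{align*}
64\,(A_0^2-t^2A_1^2)&=s^4\big[(1-5t^2+116\,t^4)+64\,t^4(1-t^2)\big],\\
20\,(A_0+A_2)&=(1-6y+40y^2)+15y^3(4-y),\\
20\,(A_0-A_2)&=s\,(194-175s-15s^3).
\end{align*}
The quadratic polynomials $1-5x+116x^2$ and $1-6x+40x^2$ have negative discriminant, and $175+15<194$. All three expressions are thus nonnegative, and~\eqref{claim} is proved.

Integrate~\eqref{claim} first in $\theta$, using Lemma~\ref{id1}, and then in $\omega$, using Lemma~\ref{id2}. The result is
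$$
\langle I\rangle-\frac4\pi\cdot\frac{97}{30}\,\Theta+32\,v(1-v)\ge0.
$$
In view of~\eqref{FI}, this is~\eqref{geomineq}.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{mainsec}

\noindent
Viana~\cite{V23} proved that the isoperimetric regions of the real projective space are tubular neighborhoods of projective subspaces, points included. Lifted to $\Sph^4$, this says that a set $E=-E$ of finite perimeter has at least as much perimeter as one of the four sets
$$
T_k(r):=\{x\in\Sph^4:x_1^2+\dots+x_k^2<r^2\},\qquad k=1,2,3,4,
$$
where, for each $k$, the radius $r$ is determined by $|T_k(r)|=|E|$. We need the following consequence.

\begin{lemma}\label{isolem}
There exists $\eta>0$ such that every admissible set $E=-E$ with $|v-1/2|\le\eta$ satisfies $\Theta\ge1.53$.
\end{lemma}

\begin{proof}
The perimeter of $T_k(r)$ depends continuously on its volume. It is therefore enough to check that $\Theta>1.53$ for the four tubes with $v=1/2$. Passing to complements, we may restrict to $k=1$ and $k=3$.

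For $k=1$, we have $v=(3r-r^3)/2$ and $\Theta=2(1-r^2)^{3/2}$. If $v=1/2$, then $r<0.35$ and $\Theta>1.6$.

For $k=3$, we have $v=r^3$ and $\Theta=4r^2\sqrt{1-r^2}$. If $v=1/2$, then $r^2=2^{-2/3}$ and $\Theta=1.532\ldots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that $\R^\ell$, with $\ell\le5$, contains a nontrivial centrally symmetric $\alpha$-minimal set. Any of its blow-down limits is a nontrivial $\alpha$-minimal cone by~\cite[Lemma~2.2]{CFL}, and is again centrally symmetric. The product of this cone with $\R^{5-\ell}$ is $\alpha$-minimal by~\cite[Theorem~10.1]{CRS10}. We thus have a nontrivial $\alpha$-minimal cone $\C=-\C$ in $\R^5$. We show that this is impossible if $\alpha$ is below an absolute constant.

Let $E$ be the link of $\C$. By Lemmas~\ref{vollem} and~\ref{isolem}, we have $\Theta\ge1.53$ if $\alpha$ is small. Since $194/(15\pi)>4.11$ and $32v(1-v)\le8$, Theorem~\ref{geomthm} and~\eqref{kerzero} give
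\begin{equation}\label{lower}
\mathcal F:=\langle K_0(1-c)\rangle-\frac98\left\langle\frac1{1-t}\right\rangle\ge\frac34\,\Theta^2+4.11\,\Theta-8\ge\frac{\Theta^2}{100}.
\end{equation}
In the last step we used that $0.74\cdot1.53^2+4.11\cdot1.53>8$.

We now bound $\mathcal F$ from above. The constant in~\eqref{growth} may degenerate as $\alpha\to0$, so it must not enter the estimate. Set $V:=\langle K_\alpha(1-c)\rangle$, which is finite by Lemma~\ref{stablem}.

Fix $\omega\in\Gamma$. Apply the divergence theorem in $E\cap\{d<r\}$ to the tangential part of the constant vector $\nu(\omega)$. This field has length at most $1$ and divergence at most $4$ in absolute value. Hence,
$$
\left|\int_{\Gamma\cap\{d<r\}}c\,d\mu(\theta)\right|\le Cr^3\quad\mbox{for every }r\in(0,1).
$$
For $\delta\in(0,1)$, we have
$$
d^{-2-\alpha}\chi_{\{d<\delta\}}=\delta^{-2-\alpha}\chi_{\{d<\delta\}}+(2+\alpha)\int_0^\delta r^{-3-\alpha}\chi_{\{d<r\}}\,dr.
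$$
It follows that $\langle c\,d^{-2-\alpha}\chi_{\{d<\delta\}}\rangle\le C\delta^{1/2}\Theta$. Writing $1=c+(1-c)$ and using~\eqref{kerbounds}, we get
\begin{equation}\label{near}
\langle W_\alpha\chi_{\{d<\delta\}}\rangle\le C\langle d^{-2-\alpha}\chi_{\{d<\delta\}}\rangle\le C\delta^{1/2}\Theta+C\delta^2V.
\end{equation}

First take $\delta$ in~\eqref{near} to be a small absolute constant. Lemma~\ref{stablem} then gives $V\le C\Theta^2+C\Theta+V/2$. As $\Theta\ge1$, we deduce that
\begin{equation}\label{Vbound}
V\le C\Theta^2.
\end{equation}

Next, fix $\varepsilon\in(0,1)$. By~\eqref{near} and~\eqref{Vbound}, there exists $\delta$, depending only on $\varepsilon$, such that $\langle W_\alpha\chi_{\{d<\delta\}}\rangle\le\varepsilon\Theta^2$. By Lemma~\ref{kerlem}, if $\alpha$ is small in terms of $\varepsilon$ alone, then
$$
K_0\le(1+\varepsilon)K_\alpha\ \mbox{ everywhere},\qquad W_\alpha\le\frac9{8(1-t)}+\varepsilon\ \mbox{ on }\{d\ge\delta\}.
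$$
Using Lemma~\ref{stablem} and~\eqref{Vbound} once more, we obtain
$$
\langle K_0(1-c)\rangle\le V+C\varepsilon\Theta^2\le\langle W_\alpha\rangle+C\varepsilon\Theta^2\le\frac98\left\langle\frac1{1-t}\right\rangle+C\varepsilon\Theta^2.
$$
Thus $\mathcal F\le C\varepsilon\Theta^2$, with $C$ absolute. Choosing $\varepsilon<1/(100\,C)$ contradicts~\eqref{lower}.
\end{proof}

\section{Proof of Theorem~\ref{graphthm}}\label{graphsec}

\noindent
Assume that $u$ is not affine, and let $k:=\max\{n-5,0\}$. After permuting and reflecting the coordinates, which preserves~\eqref{antip}, we may suppose that the first $k$ partial derivatives of $u$ are bounded from below.

By~\cite[Lemma~2.2]{CFL}, there are radii $r_j\to+\infty$ such that the subgraphs of $u_j(x):=u(r_jx)/r_j$ converge in $L^1_\loc(\R^{n+1})$. According to~\cite[Theorem~1.4]{CFL}, the limit has the form $\C'\times\R$, where
$$
\C'=\R^k\times Q\quad\mbox{for some singular $\alpha$-minimal cone }Q\subseteq\R^{n-k}.
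$$
For $k=0$, this is the first step in the proof of that theorem, which uses no bound on the derivatives.

Along a subsequence, the characteristic functions of the subgraphs converge almost everywhere. Hence $u_j\to+\infty$ almost everywhere in $\C'$, and $u_j\to-\infty$ almost everywhere in $\R^n\setminus\C'$. At almost every point $x$ of $\C'\setminus(-\C')$ we then have
$$
\min\{u_j(x),-u_j(-x)\}\to+\infty.
$$
By~\eqref{antip}, however, this minimum is at most $M(r_j^{-1}+|x|)$. Therefore $\C'\setminus(-\C')$ is negligible, and so is its reflection through the origin.

It follows that $Q$ is a centrally symmetric singular $\alpha$-minimal cone in $\R^{n-k}$. Since $n-k\le5$, this contradicts Theorem~\ref{mainthm}. \qed

\begin{thebibliography}{99}

\bibitem{BP71}
T. F. Banchoff, W. F. Pohl,
\emph{A generalization of the isoperimetric inequality},
J. Differential Geom. \textbf{6} (1971), 175--192.

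\bibitem{CCS20}
X. Cabr\'e, E. Cinti, J. Serra,
\emph{Stable $s$-minimal cones in $\R^3$ are flat for $s\sim1$},
J. Reine Angew. Math. \textbf{764} (2020), 157--180.

\bibitem{CRS10}
L. A. Caffarelli, J.-M. Roquejoffre, O. Savin,
\emph{Nonlocal minimal surfaces},
Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CV13}
L. A. Caffarelli, E. Valdinoci,
\emph{Regularity properties of nonlocal minimal surfaces via limiting arguments},
Adv. Math. \textbf{248} (2013), 843--871.

\bibitem{CSV19}
E. Cinti, J. Serra, E. Valdinoci,
\emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces},
J. Differential Geom. \textbf{112} (2019), 447--504.

\bibitem{CFL}
M. Cozzi, A. Farina, L. Lombardini,
\emph{Bernstein-Moser-type results for nonlocal minimal graphs},
arXiv:1807.05774.

\bibitem{DdPW}
J. D\'avila, M. del Pino, J. Wei,
\emph{Nonlocal $s$-minimal surfaces and Lawson cones},
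J. Differential Geom. \textbf{109} (2018), 111--175.

\bibitem{dPW}
M. del Pino, J. Wei,
\emph{Minimality of the Simons cone and entire minimal graphs for the fractional perimeter},
preprint, arXiv:2612.00928.

\bibitem{DSTV}
S. Dipierro, J. Serra, R. Tsiamis, E. Valdinoci,
\emph{Stable $s$-minimal hypersurfaces in dimensions seven and eight},
preprint, arXiv:2611.17249.

\bibitem{FFMMM}
A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini,
\emph{Isoperimetry and stability properties of balls with respect to nonlocal energies},
Comm. Math. Phys. \textbf{336} (2015), 441--507.

\bibitem{FV17}
A. Figalli, E. Valdinoci,
\emph{Regularity and Bernstein-type results for nonlocal minimal surfaces},
J. Reine Angew. Math. \textbf{729} (2017), 263--273.

\bibitem{GQWZ}
C. Gui, Z. Qian, J. Wei, M. Zhao,
\emph{Stability and exponent transitions for nonlocal Lawson cones},
preprint, arXiv:2612.03721.

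\bibitem{H94}
F. H\'elein,
\emph{In\'egalit\'e isop\'erim\'etrique et calibration},
Ann. Inst. Fourier (Grenoble) \textbf{44} (1994), 1211--1218.

\bibitem{KK19}
B. Kloeckner, G. Kuperberg,
\emph{The Cartan-Hadamard conjecture and the Little Prince},
Rev. Mat. Iberoam. \textbf{35} (2019), 1195--1258.

\bibitem{NP}
M. Novaga, E. Paolini,
\emph{Fractional minimality of the Simons cone for $s$ close to $1$},
preprint, arXiv:2611.32338.

\bibitem{P26}
G. Palatucci,
\emph{A singular Lawson cone minimizing the fractional perimeter in dimension seven},
preprint, arXiv:2611.33496.

\bibitem{SV13}
O. Savin, E. Valdinoci,
\emph{Regularity of nonlocal minimal cones in dimension 2},
Calc. Var. Partial Differential Equations \textbf{48} (2013), 33--39.

\bibitem{T26}
R. Tsiamis,
\emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero},
preprint, arXiv:2608.21340.

\bibitem{V23}
C. Viana,
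\emph{Isoperimetry and volume preserving stability in real projective spaces},
J. Differential Geom. \textbf{125} (2023), 187--205.

\end{thebibliography}
\end{document}
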